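\documentclass{article}
\usepackage{times}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{booktabs}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand\EE{\mathbb E}
\newcommand\RR{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\WW{\mathbb W}
\newcommand\cW{\mathcal W}
\newcommand\cJ{\mathcal J}
\newcommand\cH{\mathcal H}
\newcommand\sH{\mathsf H}
\newcommand\sh{\mathsf h}
\newcommand\eps{\varepsilon_A}
\DeclareMathOperator{\Var}{Var}

\title{Sharp Rates for Contracting a Crowd of Heterogeneous Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal designs a contract for a continuum of agents linked by network spillovers and offers it to $N$ agents. Alonso Alvarez, Bayraktar, and Ekren showed that she loses $\mathcal O(1/N)$ in a linear-quadratic model with risk-neutral agents. We show that the loss in their model is $\mathcal O(1/N^2)$, that this order is attained, and we compute the constant for continuously differentiable interactions. We then allow risk-averse agents and smooth nonlinear production, with no concavity assumption and no restriction on the horizon. The loss is always $\mathcal O(\log N/N)$, and it is $\mathcal O(1/N)$ when the continuum optimum is stable. Both orders are attained. The proof also applies to networks that have no continuum limit: when every agent averages over $d$ neighbors, bonus rates that depend only on the agent's own output lose $\mathcal O(\log d/d)$, which is again optimal.
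\end{abstract}

\section{Introduction}

When the output of one worker feeds into the output of others, the right bonus for each depends on the whole network. In a large organization it is tempting to replace the network by a continuum of types, design incentives there, and apply them to the actual employees. The price of this shortcut is the profit that the principal gives up relative to the best contract for the finite population. This paper determines the order of that loss.

Alonso Alvarez, Bayraktar, and Ekren \cite{ABE} posed this question for a model in which spillovers are described by an interaction function $G:[0,1]^2\to\RR$. They assume linear dynamics, quadratic effort costs, and risk neutrality. Their main result \cite[Theorem 9]{ABE} is that the sampled continuum contract is admissible, induces a unique Nash equilibrium, and loses $\mathcal O(1/N)$. They list risk aversion and nonlinear production as open directions. We include both. Agent $i$ has constant absolute risk aversion, and his output follows
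\[
dX^i_t=\big(b_i(X^i_t,S^i_t)+\alpha^i_t\big)dt+dW^i_t,\qquad S^i_t=\sum_{j=1}^NA_{ij}X^j_t,
\]
where $\alpha^i$ is his effort and $b_i$ need not be concave. The setting of \cite{ABE} corresponds to $b_i(x,s)=s$ and $A_{ij}=G(i/N,j/N)/N$.

Continuous-time contracting goes back to Holmstr\"om and Milgrom \cite{HM}; see also \cite{Sannikov,CPT}. Competing agents are treated by \'Elie and Possama\"i \cite{EP}, and a homogeneous continuum by \'Elie, Mastrolia, and Possama\"i \cite{EMP}. Djete \cite{Djete1} proves qualitative convergence of the $N$-agent contracting problem to its mean-field limit. For control problems with interaction functions and their finite approximations, see \cite{CL,Djete2}.

The principal's problem reduces to a control problem in dimension $N$, and the closest quantitative result on such problems is due to Jackson and Lacker \cite{JL}. For heterogeneous pairwise costs, they show that controls based on each agent's own state lose $\mathcal O(\|A\|_F^2/N)$. Their costs are more general than ours, but they need convexity or a smallness condition, and their dynamics are uncoupled. For exchangeable nonconvex problems, the values converge at rate $1/N$ in a region of strong regularity \cite{CJMS}. The global rates of \cite{DDJ,Munoz} cover rougher costs and are polynomially slower. When agents interact only through their mean, the question becomes one of vanishing viscosity, where Chaintron and Daudin \cite{CD} found an optimal logarithmic correction.

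We prove four results.
\begin{itemize}
\item[$i)$] In the model of \cite{ABE}, with or without risk aversion, the sampled continuum contract loses $\mathcal O(1/N^2)$. For $G\in C^1$ we identify the limit of $N^2$ times the loss; see Theorem~\ref{thm.linear}.
\item[$ii)$] In the nonlinear model the loss is $\mathcal O(\log N/N)$ for every horizon, even if the continuum problem has many optimizers. It is $\mathcal O(1/N)$ if the optimum is stable, which covers concave technologies and weak interactions; see Theorem~\ref{thm.main} and Proposition~\ref{prop.stable}.
\item[$iii)$] For an arbitrary matrix $A$ with bounded absolute row and column sums, a contract whose slopes depend only on own output loses $\mathcal O(\eps\log(2+1/\eps))$, where
\begin{equation}\label{eq.eps}
\eps:=\frac1N\Big(\sum_{i,j}A_{ij}^2+\sum_i|A_{ii}|\Big);
\end{equation}
see Theorem~\ref{thm.network}.
\item[$iv)$] The rates in $ii)$ and $iii)$ are attained. In particular, the $\mathcal O(1/N)$ bound of \cite{ABE} is false for nonlinear production; see Theorem~\ref{thm.sharp}.
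\end{itemize}

The first result follows from a short exact identity. The main work is to bound, without concavity, what the principal can gain by correlating efforts. We split the spillover into a part of low rank and a remainder. Correlation along the remainder costs more effort than it earns, and the low-rank part is frozen by conditioning, at a price equal to the entropy of the conditioning variable. The use of conditioning comes from work on the mean-field approximation of Ising models \cite{JKR,Eldan}, where the condition $\|A\|_F^2=o(N)$ was identified in \cite{BM}. A similar spectral splitting is used for sampling in \cite{KLR}. Here these ideas are adapted to controlled diffusions with coupled drifts.

Section~\ref{sec.setup} introduces the $N$-agent problem and proves the decoupling estimate. Section~\ref{sec.main} solves the continuum problem, treats arbitrary networks, and derives the convergence rates together with the matching examples.

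\subsection{Notation}
We write $[N]:=\{1,\dots,N\}$. The Euclidean and $\ell^1$ norms are $|\cdot|$ and $|\cdot|_1$, and the operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. We set $\cH:=L^2([0,T];\RR^N)$ and write $\|\cdot\|_2$ for the norm of $L^2([0,T]\times[0,1])$. Time integrals without limits are over $[0,T]$, and $\tilde\zeta:=\zeta-\EE\zeta$. Unless stated otherwise, $C$ depends only on $T$ and on the constant $L\ge1$ in our assumptions.

A centered variable $\zeta$ is $\sigma$-sub-Gaussian if $\EE e^{t\zeta}\le e^{\sigma^2t^2/2}$ for all $t$. It is $C\sigma$-sub-Gaussian whenever $\|\zeta\|_{L^p}\le\sigma\sqrt p$ for all $p\ge2$. We denote Wiener measure by $\WW$ and relative entropy by $H$. We use three standard facts, in which $W$ is a Brownian motion in some filtration under $\PP$; see \cite{Follmer,Leonard} for the last two.
\begin{itemize}
\item[(E1)] $\int F\,d\nu\le H(\nu|\pi)+\log\int e^F d\pi$.
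\item[(E2)] If $\omega=W+\int_0^\cdot\beta\,dt$ with $\beta$ progressive and square integrable, then $H(\mathrm{Law}(\omega)|\WW)\le\frac12\EE\int|\beta|^2dt$. Equality holds if $\beta$ is adapted to $\omega$.
\item[(E3)] If $H(\mathbb Q|\PP)<\infty$, there is a progressive $\eta$ such that $W-\int_0^\cdot\eta\,dt$ is a $\mathbb Q$-Brownian motion and $\frac12\EE^{\mathbb Q}\int|\eta|^2dt\le H(\mathbb Q|\PP)$.
\end{itemize}

\section{Decoupling estimate for the principal-agent problem}\label{sec.setup}

\subsection{The $N$-agent problem}
Agent $i\in[N]$ has a technology $b_i(x,s)$, an initial output $x_0^i$, a risk aversion $\gamma_i\ge0$, and a reservation certainty equivalent $R_i$. The principal values his terminal output through a function $g_i$. We set $\kappa_i:=1+\gamma_i$.

\begin{ass}\label{ass.N}
\begin{itemize}
\item[(a)] $b_i\in C^2(\RR^2)$ and $g_i\in C^2(\RR)$. Their derivatives of orders one and two, and the numbers $b_i(0,0)$, $g_i(0)$, $x_0^i$, $\gamma_i$, are bounded in absolute value by $L$.
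\item[(b)] Every row and every column of $A$ has $\ell^1$ norm at most $L$. In particular, $\|A\|\le L$.
\end{itemize}
\end{ass}

Let $X$ be the canonical process on $C([0,T],\RR^N)$, with its augmented filtration, and let $S:=AX$. Under $\PP^0$ we have $X_0=x_0$ and $dX^i=b_i(X^i,S^i)dt+dW^i$ for a Brownian motion $W$. An effort profile is a progressive process $\alpha$ such that $\int|\alpha|^2dt$ has all exponential moments under $\PP^0$. It defines $\PP^\alpha$ through the density $\mathcal E(\int\alpha\cdot dW)_T$, which has all moments. Under $\PP^\alpha$,
\begin{equation}\label{eq.state}
dX^i_t=\big(b_i(X^i_t,S^i_t)+\alpha^i_t\big)dt+dW^{\alpha,i}_t,\qquad X_0=x_0,
\end{equation}
with $W^\alpha$ a Brownian motion.

A contract is an $\mathcal F_T$-measurable vector $\xi$ with all exponential moments under $\PP^0$. Agent $i$ maximizes
\[
J^i_a(\alpha,\xi):=-\frac1{\gamma_i}\log\EE^\alpha\big[e^{-\gamma_i\zeta^i}\big],\qquad \zeta^i:=\xi^i-\frac12\int(\alpha^i_t)^2dt,
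\]
which is read as $\EE^\alpha[\zeta^i]$ if $\gamma_i=0$. Let $\Sigma^N_a$ be the set of contracts that have a Nash equilibrium and satisfy $J_a^i\ge R_i$ for all $i$ in every equilibrium. The principal's payoff and value are
\[
J^N_p(\xi):=\sup_{\alpha\text{ Nash}}\frac1N\sum_i\EE^\alpha\big[g_i(X^i_T)-\xi^i\big],\qquad V^N_p:=\sup_{\xi\in\Sigma^N_a}J^N_p(\xi).
\]

\begin{remark}
In \cite{ABE} the integrability conditions are imposed under Wiener measure started at $x_0$. That measure and $\PP^0$ have densities with respect to each other in $L^q$ for some $q>1$. By H\"older's inequality, the admissible classes are the same.
\end{remark}

\subsection{Reduction to stochastic control}
By a \emph{control} we mean a square-integrable progressive process $\alpha$ on any filtered space carrying an $N$-dimensional Brownian motion. Its state $X$ solves \eqref{eq.state} driven by that Brownian motion, and its reward is
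\begin{equation}\label{eq.W}
\cW(\alpha):=\sum_i\EE\Big[g_i(X^i_T)-\frac{\kappa_i}2\int(\alpha^i_t)^2dt\Big].
\end{equation}
For a bounded progressive process $Z$ on the canonical space, the \emph{contract with slopes $Z$} is
\begin{equation}\label{eq.contract}
\xi^{Z,i}:=R_i+\int Z^i_t\big(dX^i_t-b_i(X^i_t,S^i_t)dt\big)-\frac{1-\gamma_i}2\int(Z^i_t)^2dt.
\end{equation}
The following reduction is classical in spirit \cite{HM,EP}.

\begin{lemma}\label{lem.reduction}
We have $NV^N_p\le\sup\cW-\sum_iR_i$. The contract $\xi^Z$ belongs to $\Sigma^N_a$, its unique Nash equilibrium is $\alpha=Z$, and $NJ^N_p(\xi^Z)=\cW(Z)-\sum_iR_i$.
\end{lemma}

\begin{proof}
Let $\alpha$ be an equilibrium for $\xi\in\Sigma_a^N$. The first claim follows from
\begin{equation}\label{eq.pay}
\EE^\alpha[\zeta^i]\ge R_i+\frac{\gamma_i}2\EE^\alpha\int(\alpha^i)^2dt.
\end{equation}
For $\gamma_i=0$ this is the participation constraint. For $\gamma_i>0$, represent the martingale $\Gamma_t:=\EE^\alpha[e^{-\gamma_i\zeta^i}|\mathcal F_t]$ as $d\Gamma=-\gamma_i\Gamma\,\Theta\cdot dW^\alpha$. If agent $i$ deviates to $\alpha^i+\tau\beta$ with $\beta$ bounded, the quantity he minimizes becomes
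\[
\EE^\alpha\Big[\Gamma_T\,\mathcal E\Big(\tau\int\beta\,dW^{\alpha,i}\Big)_T\exp\Big(\gamma_i\int\big(\tau\alpha^i\beta+\tfrac12\tau^2\beta^2\big)dt\Big)\Big].
\]
Its derivative at $\tau=0$ is $\gamma_i\EE^\alpha\int\Gamma(\alpha^i-\Theta^i)\beta\,dt$, so $\Theta^i=\alpha^i$. Apply It\^o's formula to $\log\Gamma$, localize, and use $\log\Gamma_t\ge\EE^\alpha[\log\Gamma_T|\mathcal F_t]$. This gives
\[
\frac{\gamma_i^2}2\EE^\alpha\int|\Theta|^2dt\le\log\Gamma_0-\EE^\alpha\log\Gamma_T=\gamma_i\big(\EE^\alpha[\zeta^i]-J_a^i\big),
\]
and \eqref{eq.pay} follows.

Under $\xi^Z$ and any effort profile $\alpha$,
\[
\zeta^i=R_i+\int Z^idW^{\alpha,i}+\frac{\gamma_i}2\int(Z^i)^2dt-\frac12\int(\alpha^i-Z^i)^2dt.
\]
Hence $J^i_a\le R_i$, with equality exactly when $\alpha^i=Z^i$, whatever the other agents do. In equilibrium, $\EE[\xi^{Z,i}]=R_i+\frac{\kappa_i}2\EE\int(Z^i)^2dt$.
\end{proof}

Set $M:=Le^{(L+L^2)T}$, and call a control \emph{$M$-bounded} if all its coordinates lie in $[-M,M]$.

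\begin{lemma}\label{lem.trunc}
Truncating the coordinates of a control to $[-M,M]$ does not decrease $\cW$.
\end{lemma}

\begin{proof}
Let $\alpha'$ be the truncation of $\alpha$ and $X'$ its state. Gr\"onwall's inequality in $\ell^1$ gives $\sum_i|g_i(X^i_T)-g_i(X'^i_T)|\le M\int|\alpha-\alpha'|_1dt$. On the other hand, $\frac{\kappa_i}2((\alpha^i)^2-(\alpha'^i)^2)\ge M|\alpha^i-\alpha'^i|$.
\end{proof}

\subsection{Decoupling estimate}
A \emph{decoupled control} $a$ consists of one filtered space for each agent, carrying a Brownian motion $W^i$ and a square-integrable progressive process $a^i$. Its state solves
\[
dX^i_t=\big(b_i(X^i_t,\bar S^i_t)+a^i_t\big)dt+dW^i_t,\qquad X_0^i=x_0^i,\qquad \bar S_t:=A\,\EE X_t.
\]
Its reward $\cW_0(a)$ is given by the same formula as in \eqref{eq.W}. We compare $\sup\cW$ with $\sup\cW_0$. The first tool is an entropic form of the Hanson--Wright inequality, proved as in \cite{RV}.

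\begin{lemma}\label{lem.HW}
Let $(X^i)_{i\in[N]}$ have joint law $\nu$ and marginals $\nu_i$, and set $\sH:=H(\nu|\otimes_i\nu_i)$. Let $\zeta_i$ and $\zeta'_i$ be functions of $X^i$ that are $\sigma$- and $\sigma'$-sub-Gaussian. Then, for every matrix $B$ and every positive $\lambda\ge\|B\|$,
\[
\EE\langle\zeta,B\zeta'\rangle\le\sigma\sigma'\Big(8\lambda\sH+\frac2\lambda\|B\|_F^2+\sum_i|B_{ii}|\Big).
\]
\end{lemma}

\begin{proof}
By scaling, take $\sigma=\sigma'=\lambda=1$. The diagonal terms contribute at most $\sum_i|B_{ii}|$. Let $F$ be the sum of the other terms. For $I\subset[N]$, let $B_I$ keep the entries of $B$ with $i\in I$ and $j\notin I$. Then $F$ is the average of $4\langle\zeta,B_I\zeta'\rangle$ over all $I$. Under $\pi:=\otimes_i\nu_i$, and with $\mathsf g$ an independent standard Gaussian vector,
\begin{align*}
\EE^\pi e^{\langle\zeta,B_I\zeta'\rangle/2}&\le\EE^\pi e^{|B_I\zeta'|^2/8}=\EE e^{\langle\mathsf g,B_I\zeta'\rangle/2}\le\EE e^{|B_I^\top\mathsf g|^2/8}\\
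&=\det\big(\mathrm{Id}-\tfrac14B_IB_I^\top\big)^{-1/2}\le e^{\|B\|_F^2/4}.
\end{align*}
Jensen's inequality gives $\log\EE^\pi e^{F/8}\le\|B\|_F^2/4$, and (E1) concludes the proof.
\end{proof}

The next lemma shows that correlation can help the principal only along a few directions.

\begin{lemma}\label{lem.decouple}
There are a constant $C_0=C_0(L,T)$ and an orthogonal projection $\Lambda$ of $\cH$, of rank $n\le CN\eps$, with the following property. For every $M$-bounded control $\alpha$ there is a decoupled control $a$ with $\bar S=\EE S$, $\max_i\EE\int(a^i)^2dt\le C_0$, and
\[
\cW(\alpha)\le\cW_0(a)+C\big(N\eps+\EE\|\Lambda\tilde S\|_{\cH}^2\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the projection.} We fix $\theta\in(0,1]$ at the end of the proof. Until then $C$ does not depend on $\theta$, while $C_\theta$ may. Let $P$ be the orthogonal projection of $\RR^N$ onto the span of the left singular vectors of $A$ with singular value above $\theta$. Then
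\begin{equation}\label{eq.P}
\|(\mathrm{Id}-P)A\|\le\theta,\qquad\|P\|_F^2=\operatorname{rank}P\le\frac{\|A\|_F^2}{\theta^2},\qquad\sum_i|(PA)_{ii}|\le\frac{\|A\|_F^2}\theta,
\end{equation}
where the last sum was bounded by $\|P\|_F\|A\|_F$. Cut $[0,T]$ into $\lceil T/\theta^2\rceil$ equal intervals, and let $\Pi$ replace a function of time by its average on each of them. Set $\Lambda:=P\Pi$. Its rank is at most $C_\theta N\eps$.

\emph{Step 2: the decoupled control.} The bound on the rows of $A$, together with Minkowski's and Gr\"onwall's inequalities, gives for all $i$ and $p\ge2$
\begin{equation}\label{eq.moments}
\|X^i_t\|_{L^p}\le C\sqrt p,\qquad\|X^i_t-X^i_r\|_{L^p}\le C\sqrt{p|t-r|}.
\end{equation}
Put $\bar S:=\EE S$, $\beta^i:=b_i(X^i,S^i)+\alpha^i$, and $\Delta^i:=b_i(X^i,S^i)-b_i(X^i,\bar S^i)$. A hat on a process with index $i$ denotes its optional projection onto the filtration of $X^i$. By the innovation theorem, $X^i-x_0^i-\int_0^\cdot\hat\beta^idt$ is a Brownian motion in that filtration. Therefore
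\[
a^i:=\hat\beta^i-b_i(X^i,\bar S^i)=\hat\alpha^i+\hat\Delta^i
\]
is a decoupled control whose $i$th state is $X^i$. By \eqref{eq.moments}, $\EE\int(a^i)^2dt\le C_0$. The terminal rewards of $\alpha$ and $a$ agree, so
\[
\cW(\alpha)-\cW_0(a)=\sum_i\frac{\kappa_i}2\EE\int\Big(2\hat\alpha^i\Delta^i+(\hat\Delta^i)^2-(\alpha^i-\hat\alpha^i)^2\Big)dt.
\]
Let $\sH$ be as in Lemma~\ref{lem.HW}, for the paths $X^i$. It equals the entropy of the joint law minus the entropies of the marginals, all relative to Wiener measure. By (E2),
\[
\sH\le\frac12\sum_i\EE\int(\beta^i-\hat\beta^i)^2dt\le\sum_i\EE\int\Big((\alpha^i-\hat\alpha^i)^2+(\Delta^i)^2\Big)dt.
\]
Let $K^i:=\kappa_i\hat\alpha^i\,\partial_sb_i(X^i,\bar S^i)$, which is a function of the path $X^i$ bounded by $C$. We expand $\Delta^i$ to second order in $\tilde S^i$ and use $\kappa_i\ge1$ and $\EE\tilde S=0$ to obtain
\begin{equation}\label{eq.gain}
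\cW(\alpha)-\cW_0(a)\le-\frac12\sH+\EE\int\Big(\langle\tilde K_t,\tilde S_t\rangle+C|\tilde S_t|^2\Big)dt.
\end{equation}

\emph{Step 3: the fluctuations.} Write $\tilde S=E+E'+\Lambda\tilde S$, where
\[
E:=(\mathrm{Id}-P)A\tilde X,\qquad E':=PA(\tilde X-\Pi\tilde X).
\]
By \eqref{eq.moments}, the coordinates of $\tilde K_t$ and $\tilde X_t$ are $C$-sub-Gaussian, and those of $(\tilde X-\Pi\tilde X)_t$ are $C\theta$-sub-Gaussian. We apply Lemma~\ref{lem.HW} with $(B,\lambda)$ equal, in turn, to
\[
((\mathrm{Id}-P)A,\theta),\quad(A^\top(\mathrm{Id}-P)A,\theta^2),\quad(PA,L),\quad(A^\top PA,L^2),\quad(P,1).
\]
By \eqref{eq.P}, each of the five quantities
\[
\EE\langle\tilde K_t,E_t\rangle,\quad\EE|E_t|^2,\quad\EE\langle\tilde K_t,E'_t\rangle,\quad\EE|E'_t|^2,\quad\theta\,\EE|P\tilde K_t|^2
\]
is at most $C\theta\sH+C_\theta N\eps$. Moreover, $\langle\tilde K_t,(\Lambda\tilde S)_t\rangle\le\theta|P\tilde K_t|^2+\theta^{-1}|(\Lambda\tilde S)_t|^2$. Hence the right-hand side of \eqref{eq.gain} is at most
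\[
\big(C\theta-\tfrac12\big)\sH+C_\theta\big(N\eps+\EE\|\Lambda\tilde S\|_\cH^2\big).
\]
It remains to choose $\theta$ with $C\theta\le1/2$.
\end{proof}

We now remove the term $\Lambda\tilde S$ by conditioning. Let $\mathcal D$ be the set of decoupled controls with $\max_i\EE\int(a^i)^2dt\le C_0$. By Gr\"onwall's inequality, $|\bar S^i_t|\le C$ and $\EE|X^i_t|\le C$ for every $a\in\mathcal D$.

\begin{proposition}[Decoupling]\label{prop.key}
Under Assumption~\ref{ass.N}, for every $\lambda\in(0,1]$ and $s\in\cH$,
\[
\sup\cW\le\sup_{a\in\mathcal D}\Big\{\cW_0(a)+\lambda\|\bar S-s\|_\cH^2\Big\}+CN\eps\log\frac2\lambda.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.trunc}, it suffices to bound $\cW(\alpha)$ for an $M$-bounded control $\alpha$. Identify the range of $\Lambda$ isometrically with $\RR^n$, and let $\iota\in\mathbb Z^n$ be the coordinatewise integer part of $\Lambda(S-s)$. Set
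\[
p_\ell:=\PP(\iota=\ell),\qquad D:=\sum_\ell p_\ell|\ell|^2<\infty,\qquad\sh:=\sum_\ell p_\ell\log\frac1{p_\ell},
\]
where the sums run over those $\ell$ with $p_\ell>0$. Comparing $(p_\ell)$ with the probability proportional to $e^{-\tau|\ell|^2}$ gives
\begin{equation}\label{eq.shannon}
\sh\le\tau D+n\log(3/\tau),\qquad\tau\in(0,1].
\end{equation}

Let $\PP^\ell:=\PP(\,\cdot\,|\,\iota=\ell)$. By (E3), the driving Brownian motion $W$ acquires under $\PP^\ell$ a drift $\eta^\ell$ with $\frac12\EE^\ell\int|\eta^\ell|^2dt\le\log(1/p_\ell)$. Thus, under $\PP^\ell$, the process $X$ is the state of the control $\alpha+\eta^\ell$. For each $i$,
\[
\sum_\ell p_\ell\,\EE^\ell\int\alpha^i\eta^{\ell,i}dt=\sum_\ell p_\ell\,\EE^\ell\int\alpha^idW^i=\EE\int\alpha^idW^i=0.
\]
The cross terms in the cost therefore cancel on average. Let $\alpha^\ell$ be the truncation of $\alpha+\eta^\ell$, viewed as a control under $\PP^\ell$. By Lemma~\ref{lem.trunc},
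\begin{equation}\label{eq.cond}
\cW(\alpha)\le\sum_\ell p_\ell\,\cW(\alpha^\ell)+C\sh.
\end{equation}

Since $\alpha$ is $M$-bounded, truncation moves each coordinate by at most $|\eta^{\ell,i}|$. By Gr\"onwall's inequality, the spillover $S^\ell$ of $\alpha^\ell$ satisfies $\|S^\ell-S\|_\cH^2\le C\int|\eta^\ell|^2dt$. Hence
\[
\EE^\ell|\Lambda(S^\ell-s)-\ell|^2\le2n+C\log(1/p_\ell).
\]
With $\bar S^\ell:=\EE^\ell S^\ell$, this has two consequences:
\[
\sum_\ell p_\ell\,\EE^\ell\|\Lambda(S^\ell-\bar S^\ell)\|_\cH^2\le C(n+\sh),\qquad D\le2\sum_\ell p_\ell\|\bar S^\ell-s\|_\cH^2+C(n+\sh).
\]
Apply Lemma~\ref{lem.decouple} to each $\alpha^\ell$ to obtain $a^\ell\in\mathcal D$ with spillover $\bar S^\ell$. Combining these bounds with \eqref{eq.cond} and $n\le CN\eps$, we find $C_1\ge1$ such that
\[
\cW(\alpha)\le\sum_\ell p_\ell\Big(\cW_0(a^\ell)+\lambda\|\bar S^\ell-s\|_\cH^2\Big)-\frac\lambda2D+C_1(N\eps+\sh).
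\]
The claim follows from \eqref{eq.shannon} with $\tau=\lambda/(2C_1)$.
\end{proof}

\section{Main results}\label{sec.main}

We first construct the continuum contract (Theorem~\ref{thm.continuum}). Applied to a step function, it yields a contract for any finite network (Theorem~\ref{thm.network}). We then sample it on a grid, bound the loss (Theorems~\ref{thm.main} and~\ref{thm.linear}), and show that the bounds are attained (Theorem~\ref{thm.sharp}).

\subsection{Contracting a continuum of agents}\label{sec.continuum}

\begin{ass}\label{ass.cont}
Type $u\in[0,1]$ has characteristics $b(u,\cdot,\cdot)$, $g(u,\cdot)$, $x_0(u)$, $\gamma(u)$ that are measurable in $u$ and satisfy Assumption~\ref{ass.N}(a). The function $G$ is bounded and measurable, and $\int_0^1|G(u,v)|dv\le L$ and $\int_0^1|G(v,u)|dv\le L$ for all $u$.
\end{ass}

As in \cite{LS,ABE}, the type is a uniform, $\mathcal F_0$-measurable variable $U$. A control is a square-integrable progressive process $\alpha$ on a filtered space carrying $U$ and a Brownian motion $W$. Its state and spillover solve
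\[
dX_t=\big(b(U,X_t,S_t(U))+\alpha_t\big)dt+dW_t,\quad X_0=x_0(U),\quad S_t(u)=\EE[G(u,U)X_t].
\]
The reduction in Lemma~\ref{lem.reduction}, made type by type, leads to the problem
\[
V:=\sup_\alpha\cJ(\alpha),\qquad\cJ(\alpha):=\EE\Big[g(U,X_T)-\frac{\kappa(U)}2\int\alpha_t^2dt\Big],\qquad\kappa:=1+\gamma.
\]
We take this as the definition of the continuum principal's problem, before reservation payments.

\subsubsection{One agent in a frozen environment}\label{sec.one}
Fix one agent $(b,g,x_0,\kappa)$ and continuous functions $s,q:[0,T]\to\RR$. They represent the spillover he receives and the shadow price of the spillover he creates. For a continuous path $\omega$, define $y$, $p$, and $\Psi$ by
\begin{gather*}
y_t=x_0+\int_0^tb(y_r,s_r)dr+\omega_t,\qquad\Psi(\omega):=g(y_T)+\int q_ty_t\,dt,\\
\dot p_t=-\partial_xb(y_t,s_t)p_t-q_t,\qquad p_T=g'(y_T).
\end{gather*}
Let $\Psi^{t,x}$ be the same functional for the path started from $x$ at time $t$, and set
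\[
\phi(t,x):=\kappa\log\int e^{\Psi^{t,x}/\kappa}d\WW,\qquad z:=\partial_x\phi/\kappa.
\]
The first two $x$-derivatives of $\Psi^{t,x}$ are bounded uniformly in $\omega$. Hence $\partial_x\phi$ and $\partial_{xx}\phi$ are bounded in terms of $L$, $T$, and $\sup|q|$. By the Feynman--Kac formula, $\phi\in C^{1,2}$ solves
\begin{equation}\label{eq.HJB}
\partial_t\phi+\tfrac12\partial_{xx}\phi+b(x,s_t)\partial_x\phi+\tfrac1{2\kappa}(\partial_x\phi)^2+q_tx=0,\qquad\phi(T,\cdot)=g.
\end{equation}

Let $dY=(b(Y,s)+z(t,Y))dt+dW$ with $Y_0=x_0$. By It\^o's formula and Girsanov's theorem, the path $\omega=W+\int_0^\cdot z(t,Y_t)dt$ has the Gibbs law $\pi\propto e^{\Psi/\kappa}\WW$, and $Y=y(\omega)$. Since $p_t$ is the $x$-derivative of $\Psi^{t,x}$, we also have $\partial_x\phi(t,Y_t)=\EE[p_t|\mathcal F_t]$. With $k(t,x):=\partial_x\phi(t,x)\,\partial_sb(x,s_t)$, we record three quantities:
\begin{equation}\label{eq.mkj}
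\begin{gathered}
m_t:=\EE Y_t=\int y_t\,d\pi,\qquad\bar k_t:=\EE k(t,Y_t)=\int p_t\,\partial_sb(y_t,s_t)\,d\pi,\\
j:=\phi(0,x_0)-\int q_tm_t\,dt=\EE\Big[g(Y_T)-\frac\kappa2\int z(t,Y_t)^2dt\Big].
\end{gathered}
\end{equation}

\subsubsection{The optimal slopes}

\begin{theorem}\label{thm.continuum}
Under Assumption~\ref{ass.cont} there are measurable functions $S^*_t(u)$ and $q_t(u)$, continuous in $t$ and bounded by $C$, with the following properties. Define $z(t,u,x)$, $m_t(u)$, $\bar k_t(u)$, and $j(u)$ as above, for type $u$ in the environment $(S^*(u),q(u))$. Then, for all $(t,u)$,
\begin{equation}\label{eq.fixed}
S^*_t(u)=\int_0^1G(u,v)m_t(v)dv,\qquad q_t(u)=\int_0^1G(v,u)\bar k_t(v)dv.
\end{equation}
The control $\alpha^*_t=z(t,U,X_t)$ is optimal, its spillover is $S^*$, and $V=\int_0^1j(u)du$.
\end{theorem}

\begin{proof}
Consider laws $\nu(du,d\omega)=du\,\nu_u(d\omega)$ of finite entropy relative to $du\otimes\WW$. Write $y^{u,S}(\omega)$ for the path $y$ of type $u$ in the environment $S(u)$. Picard iteration gives a unique bounded solution $S^\nu$ of $S_t(u)=\int G(u,v)y^{v,S}_t\,\nu(dv,d\omega)$, and it is continuous in $t$. By Gr\"onwall's inequality in $L^2(du)$,
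\begin{equation}\label{eq.stab}
\|S^{\nu'}-S^\nu\|_2\le C\|r\|_2,\qquad r_t(u):=\int G(u,v)\,y^{v,S^\nu}_t\,(\nu'-\nu)(dv,d\omega).
\end{equation}
Define
\[
\mathcal G(\nu):=\int g\big(u,y^{u,S^\nu}_T\big)d\nu,\qquad\mathcal I(\nu):=\mathcal G(\nu)-\int_0^1\kappa(u)H(\nu_u|\WW)du.
\]
By (E2), $\cJ(\alpha)\le\mathcal I(\nu)$ when $\nu$ is the law of $(U,W+\int_0^\cdot\alpha\,dt)$.

\emph{Existence.} We have $|\mathcal G(\nu)|\le C(1+\int\|\omega\|_\infty d\nu)$. By (E1), $\int\|\omega\|^2_\infty d\nu\le C(1+H(\nu|du\otimes\WW))$. A maximizing sequence for $\mathcal I$ therefore has bounded entropy, and along a subsequence its densities converge weakly in $L^1$. The second-moment bound extends this convergence to measurable test functions of linear growth in $\omega$. By \eqref{eq.stab}, $\mathcal G$ converges along the subsequence. The entropy term is convex and lower semicontinuous in $L^1$, so it is weakly lower semicontinuous. Thus $\mathcal I$ has a maximizer $\nu$. Put $S^*:=S^\nu$.

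\emph{The shadow price.} Let $K_t(u,\omega):=p_t\,\partial_sb(u,y_t,S^*_t(u))$, where $y$ and $p$ correspond to type $u$ in the environment $(S^*(u),q(u))$. The condition
\[
q_t(u)=\int G(v,u)K_t(v,\omega)\,\nu(dv,d\omega)
\]
is a linear backward Volterra equation for $q$. It has a unique bounded solution, which is continuous in $t$ and bounded by $C$. Write $\Psi(u,\omega)$ for the corresponding functional.

Let $\nu'$ be another law and $\delta:=S^{\nu'}-S^*$. Differentiating $p_t(y^{u,S^*+\delta}_t-y^{u,S^*}_t)$ in time shows that replacing $S^*$ by $S^*+\delta$ changes $\Psi$ by $\int K_t\delta_t(u)dt+\mathcal O(\int\delta_t(u)^2dt)$, uniformly in $\omega$. The equations for $q$, $S^{\nu'}$, and $S^\nu$ give
\[
\iint q_t(u)y^{u,S^{\nu'}}_tdt\,d\nu'-\iint q_t(u)y^{u,S^*}_tdt\,d\nu=\iint K_t\delta_t(u)\,dt\,d\nu.
\]
Subtracting, we obtain
\begin{equation}\label{eq.expand}
\mathcal G(\nu')-\mathcal G(\nu)=\int\Psi\,d(\nu'-\nu)+\iint K_t\delta_t(u)\,dt\,d(\nu'-\nu)+\mathcal O(\|\delta\|_2^2).
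\end{equation}

\emph{Identification.} Let $\pi_u\propto e^{\Psi(u,\cdot)/\kappa(u)}\WW$, and take $\nu'=\nu+\tau(\pi-\nu)$. By \eqref{eq.stab}, the last two terms in \eqref{eq.expand} are $\mathcal O(\tau^2)$. Convexity of entropy yields
\[
0\ge\mathcal I(\nu')-\mathcal I(\nu)\ge\tau\int_0^1\kappa(u)H(\nu_u|\pi_u)du-\mathcal O(\tau^2).
\]
Hence $\nu=\pi$, and \eqref{eq.fixed} follows from \eqref{eq.mkj}. The feedback $z$ generates $\pi$ with equality in (E2), so $\cJ(\alpha^*)=\mathcal I(\nu)=V$. Finally $|z|\le C$, and Gr\"onwall's inequality gives $|m|+|S^*|\le C$.
\end{proof}

The pair $(S^*,q)$ need not be unique. In what follows we fix any pair with the properties in Theorem~\ref{thm.continuum}.

\subsubsection{Stable optima}

\begin{definition}\label{def.stable}
The optimum is \emph{stable} if there is $c>0$ such that every control $\alpha$, with spillover $S$, satisfies $\cJ(\alpha)\le V-c\|S-S^*\|_2^2$.
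\end{definition}

\begin{proposition}\label{prop.stable}
The optimum is stable in each of the following cases.
\begin{itemize}
\item[(a)] $G\ge0$, $b$ is concave in $(x,s)$ and nondecreasing in $s$, and $g$ is concave and nondecreasing in $x$.
\item[(b)] $\sup|G|$ is smaller than a positive constant that depends only on $L$ and $T$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The feedback $z$ is Lipschitz in $x$, so $\alpha^*$ can be realized on the space of $\alpha$. Let $X$, $X^*$, and $X^\circ$ be the states of $\alpha$, $\alpha^*$, and $\frac12(\alpha+\alpha^*)$. Set $e:=(\frac12(X+X^*)-X^\circ)^+$. Concavity and monotonicity give $\EE e_t\le C\int_0^t\EE e_r\,dr$, so $e=0$. Consequently,
\[
V\ge\cJ\big(\tfrac12(\alpha+\alpha^*)\big)\ge\tfrac12\big(\cJ(\alpha)+V\big)+\tfrac18\EE\int(\alpha-\alpha^*)^2dt.
\]
By Gr\"onwall's inequality, $\|S-S^*\|_2^2\le C\,\EE\int(\alpha-\alpha^*)^2dt$.

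(b) Let $\nu'$ be the law associated with $\alpha$, and put $h:=\int_0^1H(\nu'_u|\pi_u)du$ and $\delta:=S-S^*$. By \eqref{eq.expand} and Pinsker's inequality,
\[
V-\cJ(\alpha)\ge h-C\sqrt h\,\|\delta\|_2-C\|\delta\|_2^2\ge\tfrac12h-C\|\delta\|_2^2.
\]
Under $\pi_u$, the centered variable $y_t$ is $C$-sub-Gaussian. Hence (E1) and \eqref{eq.stab} give $\|\delta\|_2^2\le C\sup|G|^2\,h$, and the claim follows.
\end{proof}

\subsection{Contracting $N$ agents on an arbitrary network}

Give each agent $i$ a continuous environment $(s^i,q^i)$ bounded by $C$. Let $\phi_i$, $z_i$, $k_i$, $m^i$, $\bar k^i$, and $j_i$ be the objects of Subsection~\ref{sec.one}. The residuals
\[
\rho:=Am-s,\qquad\rho':=A^\top\bar k-q
\]
measure the failure of the finite analogue of \eqref{eq.fixed}.

\begin{lemma}\label{lem.implement}
The slopes $Z^i_t=z_i(t,X^i_t)$ satisfy
\[
\Big|\cW(Z)-\sum_ij_i\Big|\le C\Big(N\eps+\int\big(|\rho_t|_1+|\rho_t|^2+|\rho'_t|^2\big)dt\Big).
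\]
\end{lemma}

\begin{proof}
Drive the processes $Y^i$ of Subsection~\ref{sec.one} by the same Brownian motions as the $X^i$. They are independent and have bounded variances. Set
\[
\delta:=S-s=A(X-Y)+A\tilde Y+\rho.
\]
Since $\EE|A\tilde Y_t|^2\le C\|A\|_F^2$ and each $z_i$ is Lipschitz, Gr\"onwall's inequality gives
\begin{equation}\label{eq.chaos}
\EE\int\big(|X-Y|^2+|\delta|^2\big)dt\le C\Big(\|A\|_F^2+\int|\rho|^2dt\Big).
\end{equation}
Write $k(X):=(k_i(t,X^i_t))_{i\in[N]}$. Apply It\^o's formula to $\phi_i(t,X^i_t)$, use \eqref{eq.HJB}, and expand $b_i$ in its second argument. This gives
\[
\cW(Z)-\sum_ij_i=\EE\int\Big(\langle k(X),\delta\rangle-\langle q,X-Y\rangle+\mathcal O(|\delta|^2)\Big)dt.
\]
With $\tilde k:=k(Y)-\bar k$, the expectation of the first two terms equals
\[
\EE\langle k(X)-k(Y),\delta\rangle+\EE\langle A^\top\tilde k+\rho',X-Y\rangle+\EE\langle\tilde k,A\tilde Y\rangle+\langle\bar k,\rho\rangle.
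\]
Each $k_i$ is bounded and Lipschitz in $x$. By independence, $\EE|A^\top\tilde k|^2\le C\|A\|_F^2$ and $|\EE\langle\tilde k,A\tilde Y\rangle|\le C\sum_i|A_{ii}|$. The Cauchy--Schwarz inequality and \eqref{eq.chaos} finish the proof.
\end{proof}

The \emph{step model} of a finite network is the continuum model in which the types in $J_i:=(\frac{i-1}N,\frac iN]$ have the characteristics of agent $i$, and the interaction function equals $NA_{ij}$ on $J_i\times J_j$. (We attach $u=0$ to $J_1$.) It satisfies Assumption~\ref{ass.cont} with the same $L$. A decoupled control $a$ defines a control of the step model: draw $U$ independently, and use the $i$th space when $U\in J_i$. This control has reward $\cW_0(a)/N$, and its spillover on $J_i$ is $\bar S^i$.

\begin{theorem}\label{thm.network}
Let Assumption~\ref{ass.N} hold with $A\ne0$. Let $z_i(t,x)$ be the slope that Theorem~\ref{thm.continuum} assigns to $J_i$ in the step model, and let $Z^i_t=z_i(t,X^i_t)$. Then $\xi^Z\in\Sigma_a^N$, it induces a unique Nash equilibrium, and
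\[
0\le V^N_p-J^N_p(\xi^Z)\le C\,\eps\log\Big(2+\frac1{\eps}\Big).
\]
\end{theorem}

\begin{proof}
Let $V$ be the value of the step model. By \eqref{eq.fixed}, $S^*$ and $q$ are constant on each $J_i$, so $z_i$ is well defined and $\rho=\rho'=0$. Lemma~\ref{lem.implement} gives $\cW(Z)\ge NV-CN\eps$. Every $a\in\mathcal D$ satisfies $\cW_0(a)\le NV$ and $\|\bar S\|_\cH^2\le CN$. Proposition~\ref{prop.key}, with $s=0$ and $\lambda=\min(1,\eps)$, gives $\sup\cW\le NV+CN\eps\log(2+1/\eps)$. Lemma~\ref{lem.reduction} concludes the proof.
\end{proof}

If $A$ is $1/d$ times the adjacency matrix of a $d$-regular graph with $d\ge2$, then $\eps=1/d$. The loss is then $\mathcal O(\log d/d)$, uniformly in $N$ and in the graph.

\subsection{Convergence rates}

For $G$ we now impose the regularity assumed in \cite{ABE}, and we ask the same of the other characteristics.

\begin{ass}\label{ass.lip}
Assumption~\ref{ass.cont} holds, $|G|\le L$, and $[0,1]$ is partitioned into at most $L$ intervals. The function $G$ is $L$-Lipschitz on each product of two intervals. On each interval, $x_0$, $\gamma$, $b(\cdot,0,0)$, $g(\cdot,0)$, $\partial_xb$, $\partial_sb$, and $\partial_xg$ are $L$-Lipschitz in $u$, uniformly in $(x,s)$.
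\end{ass}

In the $N$-agent problem, agent $i$ has the characteristics of type $i/N$ and $A_{ij}=G(i/N,j/N)/N$, so that $\eps\le C/N$. The reservation levels $R_i$ are arbitrary. The \emph{sampled continuum contract} $\xi^{N,\mathrm{cont}}$ is the contract \eqref{eq.contract} with slopes $Z^i_t=z(t,i/N,X^i_t)$, where $z$ comes from Theorem~\ref{thm.continuum}. Its loss is
\[
\mathcal L_N:=V^N_p-J^N_p(\xi^{N,\mathrm{cont}}).
\]

\begin{theorem}\label{thm.main}
Under Assumption~\ref{ass.lip}, the contract $\xi^{N,\mathrm{cont}}$ meets every reservation constraint and induces a unique Nash equilibrium. Moreover:
\begin{itemize}
\item[(a)] $0\le\mathcal L_N\le C\log N/N$ for all $N\ge2$.
\item[(b)] If the continuum optimum is stable with constant $c$, then $\mathcal L_N\le C_c/N$ for all $N$, where $C_c$ depends only on $L$, $T$, and $c$.
\end{itemize}
\end{theorem}

\begin{proof}
The first assertion is part of Lemma~\ref{lem.reduction}, which also gives $N\mathcal L_N\le\sup\cW-\cW(Z)$.

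\emph{Step 1: the reward of the sampled slopes.} By \eqref{eq.fixed}, $S^*$ and $q$ are $C$-Lipschitz in $u$ on each interval of the partition. For $u$ and $u'$ in one interval, the functionals $y$, $p$, and $\Psi$ of the two types therefore differ by at most $C|u-u'|(1+\|\omega\|_\infty)$. Since $|\Psi|\le C(1+\|\omega\|_\infty)$, the densities of $\pi_u$ and $\pi_{u'}$ differ by at most $C|u-u'|e^{C\|\omega\|_\infty}$. By \eqref{eq.mkj}, the functions $m_t$, $\bar k_t$, and $j$ are bounded and piecewise Lipschitz in $u$, uniformly in $t$.

Riemann sums of such functions have error $\mathcal O(1/N)$. Hence every coordinate of $\rho$ and $\rho'$ is $\mathcal O(1/N)$, and $\sum_ij(i/N)=NV+\mathcal O(1)$. Lemma~\ref{lem.implement} yields
\begin{equation}\label{eq.lower}
\cW(Z)\ge NV-C.
\end{equation}

\emph{Step 2: the reward of decoupled controls.} Let $a\in\mathcal D$. View it as a control of the step model, with state $X$ and spillover $\bar S_t(u)$. Use the same control in the original continuum model, with state $X'$ and spillover $S'$. The conditional expectations of $|X_t|$, $|X'_t|$, and $\int a^2dt$ given $U$ are bounded by $C$, and so are both spillovers.

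At most $2L$ cells $J_i$ meet more than one interval of the partition. On the other cells, the characteristics of the two models differ by at most $C(1+|x|+|s|)/N$. The two interaction functions differ by at most $C/N$ in $L^1([0,1]^2)$. Gr\"onwall's inequality in $L^1$ now gives
\[
\EE|X'_t-X_t|+\int_0^1|S'_t(u)-\bar S_t(u)|\,du\le\frac CN.
\]
Using the boundedness of the spillovers, we conclude that
\begin{equation}\label{eq.upper}
\cW_0(a)\le N\cJ(a)+C,\qquad\|S'-\bar S\|_2^2\le\frac CN.
\end{equation}

\emph{Step 3: conclusion.} For (a), apply Proposition~\ref{prop.key} with $s=0$ and $\lambda=1/N$. By \eqref{eq.upper}, $\sup\cW\le NV+C\log N$, and we compare with \eqref{eq.lower}.

For (b), let $s^i_t$ be the average of $S^*_t$ over $J_i$. Stability, \eqref{eq.upper}, and Jensen's inequality give, for all $a\in\mathcal D$,
\[
\cW_0(a)\le NV-\frac c2N\|\bar S-S^*\|_2^2+C_c\le NV-\frac c2\|\bar S-s\|_\cH^2+C_c.
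\]
Proposition~\ref{prop.key} with $\lambda=\min(1,c/2)$ gives $\sup\cW\le NV+C_c$.
\end{proof}

\subsubsection{The linear model}
Let $b(u,x,s)=s$ and $g(u,x)=x$. Then $z(t,u,x)=Q(t,u)/\kappa(u)$, where
\[
\partial_tQ(t,u)=-\int_0^1G(v,u)Q(t,v)dv,\qquad Q(T,\cdot)=1.
\]
For $\gamma=0$, the contract $\xi^{N,\mathrm{cont}}$ is exactly the one in \cite[Theorem 9]{ABE}. Let $Q^N=(Q^{i,N})_{i\in[N]}$ solve $\dot Q^N=-A^\top Q^N$ with $Q^{i,N}(T)=1$.

\begin{theorem}\label{thm.linear}
In the linear model, under Assumption~\ref{ass.lip} and for arbitrary initial outputs,
\begin{equation}\label{eq.exact}
\mathcal L_N=\frac1{2N}\sum_{i=1}^N\frac1{\kappa_i}\int\big(Q^{i,N}(t)-Q(t,i/N)\big)^2dt\le\frac C{N^2}.
\end{equation}
If $G\in C^1([0,1]^2)$, then $N^2\mathcal L_N\to\frac12\|D/\sqrt\kappa\|_2^2$, where $D(T,\cdot)=0$ and
\[
\partial_tD(t,u)=-\int_0^1G(v,u)D(t,v)dv-\frac12\big(G(1,u)Q(t,1)-G(0,u)Q(t,0)\big).
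\]
The limit is positive whenever $G(1,\cdot)\ne G(0,\cdot)$.
\end{theorem}

\begin{proof}
For any control, It\^o's formula applied to $\langle Q^N(t),X_t\rangle$ gives
\[
\cW(\alpha)=\langle Q^N(0),x_0\rangle+\sum_i\EE\int\Big(\frac{(Q^{i,N})^2}{2\kappa_i}-\frac{\kappa_i}2\Big(\alpha^i-\frac{Q^{i,N}}{\kappa_i}\Big)^2\Big)dt.
\]
The maximizer is bounded, so Lemma~\ref{lem.reduction} gives the identity in \eqref{eq.exact}. The functions $D^{i,N}:=N(Q^{i,N}-Q(\cdot,i/N))$ vanish at $T$ and solve $\dot D^{N}=-A^\top D^N-e^N$, where
\[
e^{i,N}_t:=\sum_{l=1}^NG\big(\tfrac lN,\tfrac iN\big)Q\big(t,\tfrac lN\big)-N\int_0^1G\big(v,\tfrac iN\big)Q(t,v)dv.
\]
The integrand is piecewise Lipschitz, so $|e^{i,N}|\le C$. Hence $|D^{i,N}|\le C$, as in \cite[Theorem 7]{ABE}, and this proves the bound.

If $G\in C^1$, the integrands have equicontinuous derivatives in $v$. Comparison with the trapezoidal rule gives, uniformly in $t$ and $i$,
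\[
e^{i,N}_t=\tfrac12\big(G(1,i/N)Q(t,1)-G(0,i/N)Q(t,0)\big)+o(1).
\]
By Gr\"onwall's inequality, $D^{i,N}-D(\cdot,i/N)\to0$ uniformly, which gives the limit. Positivity follows from $\partial_tD(T,\cdot)=-\frac12(G(1,\cdot)-G(0,\cdot))$.
\end{proof}

For example, if $G(u,v)=u$ and $\gamma=0$, then $N^2\mathcal L_N\to\frac18\int_0^Tr^2e^rdr$.

\subsubsection{Optimality of the nonlinear rates}
One example shows that both rates in Theorem~\ref{thm.main} are attained. Fix $f\in C^2(\RR)$ with compact support such that $0\le f(s)\le s^2/2$, with equality on the right for $|s|\le1$. Take $N$ even and
\begin{equation}\label{eq.example}
b(u,x,s)=f(s)-1,\quad g(u,x)=x,\quad\gamma=x_0=0,\quad G(u,v)=2\cdot\mathbf 1_{\{v\le1/2<u\}}.
\end{equation}
One half of the population supplies the other, and the returns to the spillover are locally increasing.

\begin{theorem}\label{thm.sharp}
Consider the model \eqref{eq.example}.
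\begin{itemize}
\item[(a)] Let $T=\pi/2$ and $N\ge10$. If $Z$ is bounded and each $Z^i$ is adapted to $X^i$ alone, then
\[
V^N_p-J^N_p(\xi^Z)\ge\frac{\frac12\log N-C}N.
\]
This applies in particular to $\xi^{N,\mathrm{cont}}$. A network made of any number of disjoint copies of the $d$-agent example, with $d\ge10$ even, has $\eps=1/d$, and every such contract loses at least $(\frac12\log d-C)/d$.
\item[(b)] Let $T<\pi/2$. Then the continuum optimum is stable, and
\[
N\mathcal L_N\to-\tfrac12\log\cos T-\tfrac14T^2>0.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Put $n:=N/2$, $a^i:=\alpha^i-1$, and $\bar X:=\frac1n\sum_{i\le n}X^i$. For $i\le n$ we have $dX^i=a^idt+dW^i$. A direct computation gives
\begin{equation}\label{eq.exW}
\cW(\alpha)+\frac{NT}2=\EE\int\Big(nf(\bar X_t)-\frac12\sum_{i=1}^N(a^i_t)^2\Big)dt.
\end{equation}
This is a scalar control problem for $\sqrt n\,\bar X$. By the Cole--Hopf transformation, its value is
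\[
\log\EE e^{F_n},\qquad F_n:=n\int f(B_t/\sqrt n)\,dt,
\]
where $B$ is a Brownian motion. The optimal feedback is bounded because $f$ is Lipschitz, so Lemma~\ref{lem.reduction} shows that the principal attains this value. We also use Wirtinger's inequality: $\int\mu^2dt\le(2T/\pi)^2\int\dot\mu^2dt$ whenever $\mu_0=0$.

(a) The outputs $X^1,\dots,X^n$ are independent, and $\Var X^i_t\le2T+2T\int\Var a^i_r\,dr$. Using $f(s)\le s^2/2$ and Wirtinger's inequality for $\EE\bar X$, we obtain
\[
\EE\int nf(\bar X_t)\,dt\le\frac12\sum_{i\le n}\int(\EE a^i_t)^2dt+T^2+\frac{T^2}n\sum_{i\le n}\int\Var a^i_t\,dt.
\]
Since $n\ge2T^2$, the quantity \eqref{eq.exW} is at most $T^2$.

For the optimal value, let $e(t):=\frac2{\sqrt\pi}\sin t$. It satisfies $\int e^2dt=\int\dot e^2dt=1$, $\ddot e=-e$, and $\dot e(T)=0$. The variable $\zeta:=\int\dot e\,dB=\int eB\,dt$ is standard Gaussian and independent of $B':=B-\zeta e$. Also $\int B^2dt\ge\zeta^2$. If $|\zeta|\le\sqrt n/4$ and $\|B'\|_\infty\le\sqrt n/2$, then $\|B\|_\infty\le\sqrt n$, so $F_n\ge\zeta^2/2$. Therefore
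\[
\EE e^{F_n}\ge\PP\big(\|B'\|_\infty\le\tfrac12\big)\,\EE\big[e^{\zeta^2/2}\mathbf 1_{\{|\zeta|\le\sqrt n/4\}}\big]\ge\frac{\sqrt n}C.
\]
This proves the first claim. For disjoint copies, both estimates add over the copies.

(b) For a continuum control, let $\mu_t:=\EE[X_t\,|\,U\le1/2]$. The spillover is $\mu_t\mathbf 1_{\{u>1/2\}}$, and
\[
\cJ(\alpha)+\frac T2=\frac12\int f(\mu_t)dt-\frac12\EE\int(\alpha_t-1)^2dt\le\frac14\int(\mu_t^2-\dot\mu_t^2)dt.
\]
The left-hand side vanishes for $\alpha=1$. By Wirtinger's inequality, the optimum is stable with $S^*=0$. Since $f'(0)=0$, we get $q=0$ and $z=1$. Hence $N\mathcal L_N=\log\EE e^{F_n}-\EE F_n$.

Now $0\le F_n\le F:=\frac12\int B^2dt$, and $F_n\to F$ almost surely. The Cameron--Martin formula gives $\EE e^F=(\cos T)^{-1/2}$, while $\EE F=T^2/4$. Dominated convergence gives the limit, which is positive by Jensen's inequality.
\end{proof}

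Table~\ref{tab.rates} collects the rates.

\begin{table}[htbp]
\centering
\small
\caption{The principal's loss. Each order is attained.}
\label{tab.rates}
\begin{tabular}{llll}
\toprule
Model & Loss & Upper bound & Lower bound\\
\midrule
Linear & $N^{-2}$ & Theorem~\ref{thm.linear} & Theorem~\ref{thm.linear}\\
Nonlinear, stable optimum & $N^{-1}$ & Theorem~\ref{thm.main}(b) & Theorem~\ref{thm.sharp}(b)\\
Nonlinear, general & $N^{-1}\log N$ & Theorem~\ref{thm.main}(a) & Theorem~\ref{thm.sharp}(a)\\
Arbitrary network & $\eps\log(2+1/\eps)$ & Theorem~\ref{thm.network} & Theorem~\ref{thm.sharp}(a)\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}

The loss from using a continuum contract has three sources. Sampling the types perturbs the slopes by $\mathcal O(1/N)$, which costs only $\mathcal O(1/N^2)$ when production is linear. With nonlinear production, the principal would like effort to respond to fluctuations in the spillover, and ignoring them can cost order $1/N$. When the continuum optimum is unstable, these fluctuations can be amplified almost for free, which can add a factor $\log N$. Within the class of models studied here, nothing worse occurs.

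Some questions remain open. We have kept quadratic effort costs, independent noises, and a risk-neutral principal, and our nonlinear results take the initial outputs to be deterministic. The lower bounds concern slopes that depend only on the agent's own output. We have not determined whether a correction computed from the continuum model, in which slopes react to the other agents' outputs, restores the rate $1/N^2$ for all stable nonlinear models.

\begin{thebibliography}{CJMS23}

\bibitem[ABE25]{ABE} G.~Alonso Alvarez, E.~Bayraktar, and I.~Ekren. Contracting a crowd of heterogeneous agents. arXiv:2507.09415.

\bibitem[BM17]{BM} A.~Basak and S.~Mukherjee. Universality of the mean-field for the Potts model. \emph{Probab. Theory Related Fields} 168, 2017.

\bibitem[CD25]{CD} L.-P.~Chaintron and S.~Daudin. Optimal rate of convergence in the vanishing viscosity for quadratic Hamilton--Jacobi equations. arXiv:2502.09103.

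\bibitem[CJMS23]{CJMS} P.~Cardaliaguet, J.~Jackson, N.~Mimikos-Stamatopoulos, and P.~E.~Souganidis. Sharp convergence rates for mean field control in the region of strong regularity. arXiv:2312.11373.

\bibitem[CL25]{CL} Z.~Cao and M.~Lauri\`ere. Probabilistic analysis of graphon mean field control. arXiv:2505.19664.

\bibitem[CPT18]{CPT} J.~Cvitani\'c, D.~Possama\"i, and N.~Touzi. Dynamic programming approach to principal-agent problems. \emph{Finance Stoch.} 22, 2018.

\bibitem[DDJ24]{DDJ} S.~Daudin, F.~Delarue, and J.~Jackson. On the optimal rate for the convergence problem in mean field control. \emph{J. Funct. Anal.} 287, 2024.

\bibitem[Dje23]{Djete1} M.~F.~Djete. Stackelberg mean field games: convergence and existence results to the problem of principal with multiple agents in competition. arXiv:2309.00640.

\bibitem[Dje25]{Djete2} M.~F.~Djete. A non-exchangeable mean field control problem with controlled interactions. arXiv:2511.00288.

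\bibitem[Eld18]{Eldan} R.~Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. arXiv:1811.11530.

\bibitem[EMP19]{EMP} R.~\'Elie, T.~Mastrolia, and D.~Possama\"i. A tale of a principal and many, many agents. \emph{Math. Oper. Res.} 44, 2019.

\bibitem[EP19]{EP} R.~\'Elie and D.~Possama\"i. Contracting theory with competitive interacting agents. \emph{SIAM J. Control Optim.} 57, 2019.

\bibitem[F\"ol85]{Follmer} H.~F\"ollmer. An entropy approach to the time reversal of diffusion processes. In \emph{Stochastic Differential Systems}, Lecture Notes in Control and Inform. Sci. 69. Springer, 1985.

\bibitem[HM87]{HM} B.~Holmstr\"om and P.~Milgrom. Aggregation and linearity in the provision of intertemporal incentives. \emph{Econometrica} 55, 1987.

\bibitem[JKR18]{JKR} V.~Jain, F.~Koehler, and A.~Risteski. Mean-field approximation, convex hierarchies, and the optimality of correlation rounding: a unified perspective. arXiv:1808.07226.

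\bibitem[JL23]{JL} J.~Jackson and D.~Lacker. Approximately optimal distributed stochastic controls beyond the mean field setting. arXiv:2301.02901.

\bibitem[KLR22]{KLR} F.~Koehler, H.~Lee, and A.~Risteski. Sampling approximately low-rank Ising models: MCMC meets variational methods. In \emph{Conference on Learning Theory}, 2022.

\bibitem[L\'eo12]{Leonard} C.~L\'eonard. Girsanov theory under a finite entropy condition. In \emph{S\'eminaire de Probabilit\'es XLIV}. Springer, 2012.

\bibitem[LS23]{LS} D.~Lacker and A.~Soret. A label-state formulation of stochastic graphon games and approximate equilibria on large networks. \emph{Math. Oper. Res.} 48, 2023.

\bibitem[Mun26]{Munoz} S.~Munoz. The optimal rate of convergence in mean field control via recoupled shadow flows. arXiv:2607.11062.

\bibitem[RV13]{RV} M.~Rudelson and R.~Vershynin. Hanson--Wright inequality and sub-gaussian concentration. \emph{Electron. Commun. Probab.} 18, 2013.

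\bibitem[San08]{Sannikov} Y.~Sannikov. A continuous-time version of the principal-agent problem. \emph{Rev. Econ. Stud.} 75, 2008.

\end{thebibliography}

\end{document}
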